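\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,enumitem}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\supply}{supply}

\title{The Approximation Frontier of Hylland--Zeckhauser Markets\\
with Prescribed Utility Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser (HZ) mechanism matches buyers to goods through a
market for probability shares. Its equilibria can be computed exactly when
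utilities take two values. For utilities in $\{0,a,1\}$, Panageas, Shein,
Taherijam, and Vazirani~\cite{pstv} proved that approximation is PPAD-hard
and asked how the best achievable additive error depends on $a$.

We show that this error is $\Theta(a^{3/2}(1-a))$, with absolute constants,
for all rational $a\in(0,1)$. We give a polynomial-time algorithm with
error $12a^{3/2}(1-a)$, where the previous guarantee was $a(1-a)$. Using the
recent PCP theorem for PPAD, we prove that error $c_*a^{3/2}(1-a)$ is
PPAD-complete for an absolute constant $c_*>0$.

We then determine the optimal error, again up to an absolute constant
factor, for every prescribed finite set of rational utility values.
\end{abstract}

\tableofcontents

\section{Introduction}

One-sided matching asks how to assign $N$ indivisible goods to $N$ buyers
when payments are not allowed. Hylland and Zeckhauser~\cite{hz} give each
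buyer one unit of artificial money and let her purchase probability shares
of total quantity one. At equilibrium prices, utility-maximizing purchases
exhaust every good, and the resulting fractional matching is a lottery over
assignments.

The complexity of finding an equilibrium depends on the utility values that
buyers may report. Vazirani and Yannakakis~\cite{vy} solved the bi-valued
case exactly in polynomial time. Chen, Chen, Peng, and
Yannakakis~\cite{ccpy} proved PPAD-hardness with four values per buyer.
Panageas, Shein, Taherijam, and Vazirani~\cite{pstv} closed the gap: for
each rational $a\in(0,1)$, markets over $\{0,a,1\}$ are PPAD-complete at
error $\eps_*(a)/N$, and PPAD-hard at some constant error $\eps_0(a)$ under
PCP for PPAD.

These results do not say how large the hard error is. The gadgets
of~\cite{pstv} grow with the denominator of $a$, and $\eps_0(a)$ is left
unspecified. In the other direction, \cite{pstv} observe that the analysis
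of Yan and Liu~\cite{yl} achieves error $a(1-a)$. They ask whether this can
be improved, and how the optimal error behaves as $a$ tends to zero or one.
We determine its order of magnitude on the whole interval.

\subsection{Our results}

\paragraph{Three common utility values.}
We keep the approximation notion of~\cite{ccpy,pstv}. In a normalized
additive $\eps$-equilibrium, the market clears exactly, the lowest price is
zero, and each buyer overspends by at most $\eps$ and loses at most $\eps$
in utility; see Definition~\ref{def:approx}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_*>0$ such that the following hold for
every rational $a\in(0,1)$ and HZ markets with utilities in $\{0,a,1\}$.
\begin{enumerate}[label=(\roman*)]
\item A normalized additive $12a^{3/2}(1-a)$-equilibrium, in which nobody
overspends, can be computed in time polynomial in $N$ and the encoding
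length of $a$.
\item For every fixed rational $0<\eps\le c_*a^{3/2}(1-a)$, computing a
normalized additive $\eps$-equilibrium is PPAD-complete.
\end{enumerate}
\end{theorem}

The two ends of the interval therefore behave differently. Near $a=1$,
treating the middle value as one is optimal up to a constant factor. Near
$a=0$, treating it as zero loses an avoidable factor of order $a^{-1/2}$.

Membership in PPAD is due to~\cite[Section~7]{vy}. All our hardness
statements use PCP for PPAD, which was conjectured in~\cite{bpr} and is
proved in a recent OpenAI preprint~\cite{openai}. We quote it as
Theorem~\ref{thm:pcp}. A reader who prefers to keep it as a hypothesis
should read our lower bounds as conditional on it, like the constant-error
bound of~\cite{pstv}. The algorithms do not depend on it.

\paragraph{Arbitrary sets of values.}
For a finite set $\U$ of rationals with $\{0,1\}\subseteq\U\subseteq[0,1]$,
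put
\[
 \Phi(\U)=\max\Bigl\{\max_{a\in\U}a^{3/2}(1-a),\
 \max_{\substack{a',a\in\U\\ a'<a\le1/2}}\min\{a',a-a'\}\Bigr\},
\]
where an empty maximum is zero.

\begin{theorem}[Every prescribed set]\label{thm:sets}
There is an absolute constant $c_{**}>0$ such that, for every such $\U$ and
markets with utilities in $\U$, a normalized additive
$18\Phi(\U)$-equilibrium can be computed in polynomial time, while computing
a normalized additive $\eps$-equilibrium is PPAD-complete for every fixed
rational $0<\eps\le c_{**}\Phi(\U)$.
\end{theorem}

For example, as $a\to0$ the optimal error is $\Theta(a)$ for $\{0,a,2a,1\}$
and $\Theta(a^{3/2})$ for $\{0,a^2,a,1\}$. The constants $c_*,c_{**}$ depend
on the failure fraction in the PCP theorem and are not explicit, so we do
not determine the exact threshold for any set with three or more values.
Table~\ref{tab:results} compares the bounds.

\begin{table}[htbp]
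\centering
\caption{Additive errors. All hardness entries use PCP for PPAD.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Utilities}&\textbf{Polynomial time}&\textbf{PPAD-hard}&\textbf{Reference}\\\hline
Two values per buyer&exact&---&\cite{vy}\\\hline
$[0,1]$&$0.0755211+\delta$&some constant&\cite{lty,blxz}\\\hline
$\{0,a,1\}$&$a(1-a)$&some $\eps_0(a)>0$&\cite{yl,pstv}\\\hline
$\{0,a,1\}$&$12a^{3/2}(1-a)$&$c_*a^{3/2}(1-a)$&Theorem~\ref{thm:main}\\\hline
Any finite $\U$&$18\Phi(\U)$&$c_{**}\Phi(\U)$&Theorem~\ref{thm:sets}\\\hline
\end{tabular}
\end{table}

\subsection{Technical overview}

Call the goods that a buyer values at one her \emph{top} goods, and those
she values at $a$ her \emph{middle} goods. Let $P$ and $q$ be their lowest
prices. As in~\cite{pstv}, our reductions use two kinds of buyers. A
\emph{link} is indifferent between the two, and holds the prices at $q=aP$.
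A \emph{wire} has $q<\min\{1,aP\}$. She fills her bundle with middle goods
and spends the remaining money on top goods, so $q$ influences $P$.

\paragraph{The exponent $3/2$.}
The following heuristic explains both bounds for small $a$. A wire followed
by one link always ends at a higher price than it started from. To close a
cycle, a circuit must somewhere use two links in succession, through prices
$a^{-1-\gamma}$, $a^{-\gamma}$, $a^{1-\gamma}$. Buyers of the first good
have utility $a^{1+\gamma}$ at stake. The last price changes a budget by
$a^{1-\gamma}$, which is worth $a^{2-\gamma}$ to a wire with $P\approx1/a$.
Both amounts must exceed $\eps$, and the best choice is $\gamma=1/2$.

\paragraph{Descent and amplification.}
For small $a$, each gate sends its input through the prices $a^{-3/2}$,
$a^{-1/2}$, $a^{1/2}$. The signal then has amplitude about $\sqrt a$, and
$\Theta(\log(1/a))$ stages of constant gain restore it. Approximate buyers
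may purchase goods they value at zero, anywhere in the market. We bound both
the money and the quantity involved in such purchases. Geometrically
decreasing tolerances prevent any loss of a logarithmic factor.

\paragraph{Middle values near one.}
Here a wire affects its source as strongly as its destination. Its demand
for middle goods also falls when their price falls, which can create
unwanted equilibria with very low prices. We exclude these by making the
link populations large. This limits the gain of the wires used
in~\cite{pstv}, so we add a second kind of wire whose price ratio is barely
below $a$. Its gain can be made large.

\paragraph{The algorithm.}
We cut the cycle of influences at price $\sqrt a$. One increasing-price
sweep solves a market in which prices below about $\sqrt a$ are zero and
goods costing more than about $a^{-1/2}$ are measured in units of size $a$.
A transportation problem then prices the free goods. This changes budgets by
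a fraction $O(\sqrt a)$, and a second sweep corrects the top prices by the
same fraction. Only decisions worth $O(a)$ are left uncorrected, so the loss
is $O(a^{3/2})$.

\subsection{Related work}

The closest work is~\cite{pstv}. We take from it the use of links, wires,
and anchors, the price ratio $a^2$, the cancellation of a wire's effect on
its source, and the plan of bounding unapproved expenditure globally and
decoding locally. Demand estimates through dual slack go back
to~\cite{ccpy}. Braverman, Liu, Xue, and Zhou~\cite{blxz} first proved
constant-error hardness of HZ under PCP for PPAD, by counting corrupted
gadgets. Our source problem is a piecewise linear relative of the threshold
games of~\cite{pp}, and we derive its hardness from
Pure-Circuit~\cite{purecircuit,pcpmarkets}.

For unrestricted utilities, Liu, Tao, and Yan~\cite{lty} improved the $1/e$
guarantee of~\cite{yl} to $0.0755211+\delta$ and proved that exact
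computation is FIXP-complete. Our sweep adapts the increasing-price method
of~\cite{dpsv,vy}. It is close to the two-slope algorithm of~\cite{pstv},
but its quantity caps apply to sets of goods.

\paragraph{Organization and notation.}
Section~\ref{sec:prelim} contains the preliminaries.
Sections~\ref{sec:small} and~\ref{sec:large} prove
Theorem~\ref{thm:main}(ii), Section~\ref{sec:alg} proves
Theorem~\ref{thm:main}(i), and Section~\ref{sec:sets} proves
Theorem~\ref{thm:sets}. We write $t_+=\max\{t,0\}$. Constants in
$O,\Omega,\Theta$ are absolute. In particular, they do not depend on $a$,
on the instance, or on the small parameters $\xi,\nu$ below. The parameters
of each construction are local to its section.

\section{Preliminaries}\label{sec:prelim}

\subsection{The source problem: inhibition networks}

A Pure-Circuit instance~\cite{purecircuit} consists of nodes and gates. Each
gate involves three distinct nodes, and each node is the output of exactly
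one gate. An assignment gives each node a value in $\{0,1,\bot\}$. A NAND
gate requires output $0$ if both inputs are $1$, and output $1$ if some
input is $0$. A PURIFY gate has one input and two outputs. At least one
output must be Boolean, and a Boolean input must be copied to both. An
instance is \emph{input-once} if each node is an input of exactly one gate.

\begin{theorem}[PCP for PPAD~\cite{openai}, in the form
of {\cite[Theorem~2.2]{pcpmarkets}}]\label{thm:pcp}
For some constant $\delta>0$, it is PPAD-hard to satisfy all but a $\delta$
fraction of the gates of an input-once Pure-Circuit instance.
\end{theorem}

\begin{definition}[Inhibition network]
An inhibition network is a loopless directed graph on $n$ vertices with edge
weights $w_{uv}\in\{2,4\}$. Every vertex $v$ has incoming weight at most
four and outgoing weight $o_v\in[2,6]$. A vector $z\ge0$ \emph{satisfies}
$v$ if
\begin{equation}\label{eq:gate}
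 \Bigl|z_v-\Bigl(1-\sum_{u\to v}w_{uv}z_u\Bigr)_+\Bigr|\le\frac1{10}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:source}
For some constant $\rho>0$, it is PPAD-hard to satisfy all but $\rho n$
vertices of an inhibition network.
\end{lemma}
\begin{proof}
Take the nodes of an input-once instance as vertices. Call a vertex
\emph{low} if its value is at most $1/10$ and \emph{high} if it is at least
$1/2$. Decode low as $1$, high as $0$, and anything else as $\bot$. A
satisfied vertex is high when its weighted input is at most $2/5$, and low
when that input is at least one. Hence two edges of weight two implement
NAND.

For PURIFY with input $u$ and outputs $v,v'$, add vertices $s,s'$, an edge
$u\to s$ of weight two, and edges $u\to s'$, $s\to v$, $s'\to v'$ of weight
four. Suppose $s,s',v,v'$ are satisfied. If $z_u\le1/4$, then $z_s\ge2/5$
and $v$ is low. If $z_u\ge1/4$, then $s'$ is low and $v'$ is high. Moreover,
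low $u$ makes $s'$ high and $v'$ low, while high $u$ makes $s$ low and $v$
high. So the gate holds. The outputs and new vertices of the gates partition
the network into sets of size at most four, and a failed gate has an
unsatisfied vertex in its set. Take $\rho=\delta/4$.
\end{proof}

\subsection{HZ equilibrium and additive approximation}

An HZ market has $N$ buyers, $N$ goods, and utilities $u_{ij}\in[0,1]$. A
\emph{unit bundle} is a nonnegative vector with coordinate sum one. An
\emph{allocation} is a doubly stochastic matrix $x$. Let $V_i(p)$ be the
largest utility of buyer $i$ for a unit bundle costing at most one at prices
$p$.

\begin{definition}[\cite{ccpy}]\label{def:approx}
A normalized additive $\eps$-equilibrium is an allocation $x$ with prices
$p\ge0$ such that $\min_jp_j=0$ and, for every $i$,
\[
 p\cdot x_i\le1+\eps,\qquad \sum_ju_{ij}x_{ij}\ge V_i(p)-\eps.
\]
\end{definition}

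When nobody overspends, normalization is free. Indeed, $\sum_jp_j\le N$, so
the lowest price $p_{\min}$ is at most one. If $p_{\min}<1$, replace each
$p_j$ by $(p_j-p_{\min})/(1-p_{\min})$. Otherwise all prices equal one, and
we replace them by zero. The set of affordable unit bundles does not change.

\subsection{Groups of goods and approximate demand}

Our reductions specify \emph{groups} of identical goods with rational
supplies, and \emph{populations} of identical buyers with rational masses.
Total supply equals total mass. Multiplying by a common denominator gives an
HZ market, of size linear in $n$ for fixed utility values.

Lowering all prices in a group to their minimum changes no $V_i(p)$ and
preserves an $\eps$-equilibrium~\cite[Lemma~2.3]{pstv}. So does averaging
the bundles in a population. We therefore assume one price per group and one
bundle per population. The revenue $\Rev(G)$ of a group is its supply times
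its price. A buyer \emph{approves} the goods she values positively, and her
expenditure on other goods is \emph{waste}. Write $W(G)$ for the waste spent
on $G$, and $W$ for the total waste. We always have $\eps\le1$, so
\begin{equation}\label{eq:rev}
 \Rev(G)\le2\cdot(\text{mass of the approvers of }G)+W(G).
\end{equation}

A buyer of \emph{type} $(M,T)$ values her middle group $M$ at $a$, her top
group $T$ at one, and everything else at zero. Let $q,P$ be the two prices,
$x,y$ her quantities of $M,T$, and $f=1-x-y$ her unapproved quantity. For
$P>1$, put $I=P(1-q)/(P-q)$ if $q<1$, and $I=0$ otherwise. Then
\[
 (1-q)_+\le I\le(1-q)_++1/(P-1).
\]

\begin{lemma}[Approximate demand]\label{lem:demand}
Consider such a buyer in a normalized additive $\eps$-equilibrium, and let
$0<\eta\le1$.
\begin{enumerate}[label=(\alph*)]
\item If $P\le1$, then $ax+y\ge1-\eps$ and $y\ge1-\eps/(1-a)$.
\end{enumerate}
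If $P>1$, the following hold.
\begin{enumerate}[label=(\alph*),start=2]
\item There are $0\le\mu\le a$ and $\beta\ge(1-\mu)/P$ such that
$\mu f\le2\eps$, her waste is at most $2\eps/\beta$, and
$qx+Py\ge1-\eps/\beta$.
\item $Py\ge\max\{I,1-aP\}-\eps P/(1-a)$.
\item If $q\ge(1+\eta)aP$, then $x\le2\eps/(a\eta)$ and
$qx\le4\eps P/\eta$.
\item If $q\le(1-\eta)aP$, then $Py\le I+3\eps\max\{P,1/a\}/\eta$. If also
$q<1$, then $f\le2\eps(1-a+a\eta)/(a\eta)\le2\eps/(a\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $ax+y\le a+(1-a)y$. Part (a) follows because $V=1$. For $P>1$,
choose $(\beta,\mu)$ and a comparison bundle $(x^*,y^*)$ as follows:
\[
\begin{array}{lll}
 q\ge aP:&(\beta,\mu)=(1/P,0),&(x^*,y^*)=(0,1/P);\\[2pt]
 1\le q<aP:&(\beta,\mu)=(a/q,0),&(x^*,y^*)=(1/q,0);\\[2pt]
 q<\min\{1,aP\}:&(\beta,\mu)=\bigl(\frac{1-a}{P-q},\frac{aP-q}{P-q}\bigr),
 &(x^*,y^*)=\bigl(\frac{P-1}{P-q},\frac{1-q}{P-q}\bigr).
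\end{array}
\]
Completing the bundle with a zero-price good shows $1\ge V\ge\beta+\mu$. The
slacks $s_M=\beta q+\mu-a$ and $s_T=\beta P+\mu-1$ are nonnegative. If $e$
is her waste, then
\[
 s_Mx+s_Ty+\mu f+\beta e=\beta(qx+Py+e)+\mu-(ax+y)\le2\eps.
\]
Also $\beta+\mu-\eps\le ax+y\le\beta(qx+Py)+\mu$. This proves (b).

For $q<1$, the third comparison bundle is affordable and has utility
$a+(1-a)I/P$. Together with $V\ge1/P$, this gives (c). In (d),
$s_M=q/P-a\ge\max\{a\eta,q\eta/(2P)\}$. In (e), if $q\ge1$ then
$s_T\ge\eta$. If $q<1$, then $\mu\ge a\eta/(1-a+a\eta)$, which bounds $f$,
and
\[
 (P-q)y=qx+Py-q+qf\le1-q+3\eps/\mu.
\]
Multiplying by $P/(P-q)$ gives $Py\le I+3\eps P/(aP-q)\le I+3\eps/(a\eta)$.
\end{proof}

In the three reductions, the labels (a)--(e) refer to this lemma.

\section{Hardness for a small middle value}\label{sec:small}

\begin{proposition}\label{prop:small}
There is an absolute rational constant $\xi>0$ such that, for every rational
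$0<a\le\xi^{10}$, computing a normalized additive $\eps$-equilibrium over
$\{0,a,1\}$ is PPAD-hard whenever $\eps\le\xi^5a^{3/2}/2$.
\end{proposition}

Throughout this section $\xi$ is sufficiently small. Choose a rational $s$
with $\sqrt a/2\le s\le\sqrt a$. We use repeatedly that
\[
 s\le\xi^5,\qquad a/s\le2\xi^5,\qquad \eps/a\le\xi^5s,\qquad
 \eps s/a^2\le\xi^5.
\]

\subsection{The market construction}

\paragraph{Price levels.}
Put $\zeta=1/2000$ and $\sigma_0=\xi s/2$. Let $h$ be the least even integer
with $\zeta16^{3-h}\le\sigma_0/2$. Set $\sigma_k=\zeta16^{k+2-h}$ for
$1\le k<h$, and $\sigma_h=4$. Then $\sigma_k=\Theta(\xi s16^k)$ for
$0\le k\le h$. Define
\[
 \ell_0=s(1+\xi/4),\quad \ell_h=1-\zeta,\quad \ell_{h-1}=1-2\zeta,\quad
 \ell_{k-1}=\ell_k-3\sigma_k-\zeta2^{-k}\quad(2\le k<h).
\]
Summing the differences gives $\ell_k\ge1-55\zeta$ for $k\ge1$. Stage $k$
will represent a signal $t\in[0,1]$ by the price
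\[
 \phi_k(t)=\ell_k+(-1)^k\sigma_kt.
\]
Let $\mathcal I=[-\zeta/20,1+\zeta/20]$. For $t,t'\in\mathcal I$ and
$1\le k\le h$,
\begin{equation}\label{eq:gap}
 \phi_{k-1}(t)<1,\qquad \phi_k(t')-\phi_{k-1}(t)\ge\zeta2^{-k}.
\end{equation}
For $k=1$, use $\phi_0\le2s$. For $1<k<h$, use the recursion. For $k=h$, the
parity of $h$ gives $\phi_h(t')\ge1-6\zeta/5$ and
$\phi_{h-1}(t)\le1-2\zeta+\zeta^2$.

\paragraph{Sizes.}
For $1\le k\le h$, put
\[
 R_k=\frac{2^k}{\xi\sigma_k},\qquad n_k=\frac{2^k}{\xi\sigma_{k-1}},\qquad
 A_k=R_k\ell_k-n_k(1-\ell_{k-1}).
\]
In each of the cases $k=1$, $1<k<h$, and $k=h$, we have
$(1-\ell_{k-1})\sigma_k/\sigma_{k-1}\le1/2$. Hence $R_k/4\le A_k\le R_k$,
and
\begin{equation}\label{eq:sizes}
 n_k,R_k,A_k=\Theta\Bigl(\frac{8^{-k}}{\xi^2s}\Bigr),\qquad
 R_k\phi_k(t)=A_k+n_k\bigl(1-\phi_{k-1}(t)\bigr).
\end{equation}
These sizes are $\Omega(1/\xi)$. At vertex $v$ put $n_{h+1}=o_v$, which also
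obeys the upper bound in~\eqref{eq:sizes}.

\paragraph{Goods and preferences.}
Given an inhibition network, each vertex $v$ receives the following groups
and populations. Each edge $u\to v$ receives one input wire.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c||l|c|c|}
\hline
Group&Supply&Population&Type&Mass\\\hline
$T$&$8a^2/(\xi s)$&input wire $u\to v$&$(L_h\text{ at }u,\ T\text{ at }v)$&$w_{uv}$\\
$H_0$&$a/s$&top anchor&$(\Z,T)$&$8/\xi+2$\\
$H_k$, $1\le k\le h$&$aR_k$&bridge&$(H_0,T)$&$\xi$\\
$L_k$, $0\le k\le h$&$n_{k+1}+1-\xi2^{-k}$&link $k$, $0\le k\le h$&$(L_k,H_k)$&$1$\\
&&wire $k$, $1\le k\le h$&$(L_{k-1},H_k)$&$n_k$\\
&&anchor $k$, $1\le k\le h$&$(\Z,H_k)$&$A_k$\\\hline
\end{tabular}
\end{center}
The approvers of $L_k$ are link $k$ and its \emph{outgoing wires}, of total
mass $n_{k+1}$. They outnumber the goods in $L_k$, and the anchors outnumber
the goods in $T,H_0,\dots,H_h$. So we can choose a positive supply for the
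single global group $\Z$ that makes total supply equal total mass.

Fix a normalized additive $\eps$-equilibrium. Write $q_k,P_k,P_T$ for the
prices of $L_k,H_k,T$, and put $\pi=a^2P_T/s$. We decode
\[
 z_v=(1-q_h)_+/\zeta\quad\text{at vertex }v,
 \qquad\text{and put}\qquad
 \tau_v=\frac\zeta4\sum_{u\to v}w_{uv}z_u\in[0,1].
\]

\subsection{Price floors and unapproved purchases}

Each top group has supply less than half the mass of some population valuing
it at one. By (a), every top group costs more than one. Put
\[
 \eta_0=\xi^2,\qquad \eta_k=\xi^2s8^k\quad(k\ge1),\qquad
 \gamma_k=\zeta2^{-k-2}.
\]
Then $\xi^2s8^k\le\eta_k\le1/2$, and $\eta_k\phi_k(t)=O(\xi2^{-k}\sigma_k)$
on $\mathcal I$.

\begin{lemma}[Excess demand]\label{lem:count}
At no vertex and for no $k$ do the following all hold: $q_k<1$;
$q_k\le(1-\eta_k)aP_k$; and $q_k\le(1-\gamma_k)aP$ for the top price $P$ of
each outgoing wire of $L_k$.
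\end{lemma}
\begin{proof}
By (e), the approvers of $L_k$ would have total unapproved quantity at most
\[
 \frac{2\eps}{a\eta_k}+n_{k+1}\frac{2\eps}{a\gamma_k}=O(\xi^34^{-k}).
\]
Their top groups have total supply $O(a8^{-k}/(\xi^2s))=O(\xi^38^{-k})$.
They would therefore hold $n_{k+1}+1-O(\xi^34^{-k})$ units of $L_k$, more
than its supply.
\end{proof}

\begin{lemma}[Price floors]\label{lem:floors}
The group $\Z$ is free. At every vertex, $\pi\ge1/2$, $aP_0\ge s/2$,
$q_0\ge s/4$, and, for $k\ge1$, $aP_k\ge1/5$ and $q_k\ge1/10$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:count} excludes $q_k=0$. Only $\Z$ can have price zero, so it
does. Anchors thus have $I=1$, and (c) gives $y\ge1/P-2\eps$. The supplies
force $y\le4a$ for anchor $k$ and $y\le a^2/s$ for the top anchor. For link
$0$, they give $1/P_0-a-2\eps\le y\le a/s$. This proves the bounds on top
prices. If $q_0<s/4$, or $q_k<1/10$ for some $k\ge1$, then every approver of
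that group has $q\le aP/2$, contrary to Lemma~\ref{lem:count}.
\end{proof}

Call a vertex \emph{clean} if its groups receive total waste at most $\xi^2$
and non-approvers hold at most $1/2$ unit of its group $L_0$.

\begin{lemma}[Unapproved purchases]\label{lem:clean}
All but $O(\xi n)$ vertices are clean.
\end{lemma}
\begin{proof}
By (b), a buyer with top price $P$ wastes at most $4\eps P$. Let a top group
$G$ have supply $S_G$ and approvers of mass $n_G$. By~\eqref{eq:rev}, the
buyers with top group $G$ waste at most $4\eps(n_G/S_G)(2n_G+W(G))$. The
pair $(n_G/S_G,\,n_G)$ is $O(1/a),O(8^{-k}/(\xi^2s))$ for $H_k$ with
$k\ge1$; it is $O(s/a),O(1)$ for $H_0$; and it is $O(s/a^2),O(1/\xi)$ for
$T$. Summing gives $W=O(\xi^3n+\xi^5W)$, so $W=O(\xi^3n)$.

Next we bound the total quantity of the groups $L_0$ held by non-approvers,
according to who holds it. At each vertex, the bridge holds at most $\xi$.
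Each anchor has $f\le2\eps/a$ by (e), so together they hold $O(\xi^3)$.
Every other buyer approves some $L_k$.

If $q_k\ge1/10$, the approvers of $L_k$ hold all but $10W(L_k)$ of its
supply. Their total unapproved quantity is then at most
$\xi2^{-k}+10W(L_k)$. By Lemma~\ref{lem:floors}, the only other case is
$k=0$ and $q_0<1/10$. Then wire $1$ has $f\le4\eps/a$ by (e), for a total of
$O(\xi^3)$. Link $0$ wastes at most $4\eps P_0$. Since every $L_0$ costs at
least $s/4$, this buys at most
$16\eps P_0/s\le16\xi^5\Rev(H_0)=O(\xi^5(1+W(H_0)))$ units.

The total is $O(\xi n+W)=O(\xi n)$. Markov's inequality, applied to this
total and to $W$, proves the lemma.
\end{proof}

At a clean vertex, \eqref{eq:rev} gives $\pi=O(1)$, $aP_0=O(s)$,
$aP_k=O(1)$ for $k\ge1$, and $q_h=O(1)$. In particular
$\eps P_T=O(\xi^5)$.

\subsection{Descent and amplification}

Fix a clean vertex $v$ with clean incoming neighbors, and write
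$\tau=\tau_v$.

\begin{lemma}[Descent]\label{lem:descent}
We have $aP_0=\phi_0(\tau+O(\xi))$.
\end{lemma}
\begin{proof}
An input wire into $v$ has $q=O(1)\le aP_T/2$. By (c) and (e), each of its
buyers spends $(1-q)_++O(\xi^5)$ on $T$. Each top anchor spends
$1+O(\xi^5)$ there. The bridge and the waste add $O(\xi)$. Hence
\[
 \frac8\xi\pi=\Rev(T)=\frac8\xi+2+4\tau+O(\xi),\qquad
 \pi=1+\frac\xi4+\frac{\xi\tau}2+O(\xi^2).
\]
Put $\pi_0=\Rev(H_0)=aP_0/s$, so that $P_0/(aP_T)=\pi_0/\pi$. If
$\pi_0\ge(1+\xi^2)\pi$, then by (d) the bridge spends $O(\xi^4)$ on $H_0$.
This gives $\pi_0\le1+O(\xi^2)<\pi$, a contradiction. If
$\pi_0\le(1-\xi^2)\pi$, then by (b) and (e) the bridge spends
$\xi-O(\xi^4)$ on $H_0$, because $P_0>1$. By (c), link $0$ spends at least
$1-O(s)$ there. This gives $\pi_0\ge1+\xi-O(\xi^4)>\pi$, again a
contradiction. So $aP_0=s\pi+O(\xi^2s)$, which is the claim.
\end{proof}

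\begin{lemma}[Amplification]\label{lem:amplify}
We have $\min\{1,q_h\}=\min\{1,\phi_h(\tau+O(\xi))\}$.
\end{lemma}
\begin{proof}
Let $t\in\mathcal I'=[-\zeta/40,1+\zeta/40]$. We first pass from
$q_{k-1}$ to $P_k$, for $1\le k\le h$. Anchor $k$ spends $A_k+O(\xi^3)$ on
$H_k$. Link $k$ and the waste add $O(1)$. By (c), wire $k$ spends at least
$n_k(1-q_{k-1})-O(\xi^3)$.

Suppose $q_{k-1}\le\phi_{k-1}(t)$. Since $\Rev(H_k)=R_kaP_k$ and
$R_k\sigma_k=2^k/\xi$, identity~\eqref{eq:sizes} gives
$aP_k\ge\phi_k(t)-O(\xi2^{-k}\sigma_k)$. The right side is $\phi_k(t')$ for
some $t'\in\mathcal I$. By~\eqref{eq:gap}, we conclude that
\begin{equation}\label{eq:open}
 q_{k-1}\le\phi_{k-1}(t)\quad\Longrightarrow\quad
 q_{k-1}\le(1-\gamma_{k-1})aP_k.
\end{equation}
In this case (e) shows that wire $k$ spends at most
$n_k(1-q_{k-1})+O(n_k(a+2^k\eps/a))$, and the error term is $O(\xi^3)$.
Using~\eqref{eq:sizes} again,
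\begin{equation}\label{eq:step1}
 q_{k-1}=\phi_{k-1}(t)\quad\Longrightarrow\quad
 aP_k=\phi_k\bigl(t+O(\xi2^{-k})\bigr).
\end{equation}

Now we pass from $P_k$ to $q_k$, for $0\le k\le h$. Suppose
$aP_k=\phi_k(t)$. If $q_k\ge(1+\eta_k)aP_k$, then by (d) link $k$ holds
$O(\xi^3)$ units of $L_k$. The outgoing wires hold at most $n_{k+1}$.
Non-approvers hold at most $1/2$, by cleanliness and, for $k\ge1$, the floor
$q_k\ge1/10$. So $L_k$ would not clear. If instead $q_k<1$ and
$q_k\le(1-\eta_k)aP_k$, then the outgoing wires meet the condition of
Lemma~\ref{lem:count}. This follows from~\eqref{eq:open} for $k<h$, and from
$\pi\ge1/2$ for $k=h$. Both cases are impossible, so
\begin{equation}\label{eq:step2}
 aP_k=\phi_k(t)\quad\Longrightarrow\quad
 \min\{1,q_k\}=\min\bigl\{1,\phi_k\bigl(t+O(\xi2^{-k})\bigr)\bigr\}.
\end{equation}
For $k<h$, the minima can be dropped by~\eqref{eq:gap}.

Start from Lemma~\ref{lem:descent} and alternate~\eqref{eq:step2}
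and~\eqref{eq:step1}. The errors have sum $O(\xi)$, so all arguments remain
in $\mathcal I'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Since $1-\phi_h(\tau)=\zeta(1-\sum_{u\to v}w_{uv}z_u)$,
Lemma~\ref{lem:amplify} bounds the left side of~\eqref{eq:gate} by
$O(\xi)$. By Lemma~\ref{lem:clean} and bounded degree, this holds at all but
$O(\xi n)$ vertices. Choose $\xi$ small enough to apply
Lemma~\ref{lem:source}.
\end{proof}

\section{Hardness for a middle value bounded away from zero}\label{sec:large}

Let $a_0=\xi^{10}$, with $\xi$ from Proposition~\ref{prop:small}. This is now
a fixed absolute constant, and implicit constants may depend on it.

\begin{proposition}\label{prop:large}
There is an absolute rational constant $\nu>0$ such that, for every rational
$a\in[a_0,1)$, computing a normalized additive $\eps$-equilibrium over
$\{0,a,1\}$ is PPAD-hard whenever $\eps\le\nu^5(1-a)$.
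\end{proposition}

Put $b=1-a$ and $\eta=\nu^2b$, with $\nu$ sufficiently small.

\subsection{The market construction}

A \emph{cluster} has parameters $K,\sigma,\theta$, where $\sigma\ge K+10$.
Put
\[
 \Sigma=\sigma/b,\qquad R=\Sigma-K-2/b-1,\qquad F=\Sigma-K-2-\nu\theta.
\]
It has groups $L,M,H$, with supplies $S_L=K+2/b$, $S_M=aR$, and $a^2$. It
has \emph{lower links} of type $(L,M)$ and mass $F$, and \emph{upper links}
of type $(M,H)$ and mass two. Its outgoing wires have middle group $L$ and
total mass $K$. For $\nu\theta\le1$, direct substitution gives
\begin{equation}\label{eq:cluster}
 R\ge\frac{\sigma-K-3}b\ge\frac7b,\qquad R\le F\le R+\frac2b-1,\qquad
 F+bK-S_L-S_M\ge5.
\end{equation}
The last expression equals $\sigma-K-3-b-\nu\theta$.

Each network vertex $v$ receives three clusters:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
Cluster&$K$&$\sigma$&$\theta$&Top groups of the outgoing wires\\\hline
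$X_v$&$100(1+a)$&$300$&$200$&$H$ in $Y_v$\\
$Y_v$&$240$&$250$&$300$&$M$ in $Z_v$\\
$Z_v$&$200(1+a)o_v$&$2400+200o_v$&$7200$&$H$ in $X_{v'}$, mass $200(1+a)w_{vv'}$\\\hline
\end{tabular}
\end{center}
In the last row there is one wire for each edge $v\to v'$. Counting wires at
their source, a cluster has buyer mass $\Sigma-\nu\theta$ and supply at most
$\Sigma-bR\le\Sigma-7$. Add goods that nobody approves to balance the
market.

Fix a normalized additive $\eps$-equilibrium. In a cluster, let $q,m,p$ be
the prices of $L,M,H$, and put $t=(1-q)/(\nu b)$. We decode
$z_v=(t_{Z_v})_+$.

\subsection{Price floors and waste}

\begin{lemma}[Bounds in every cluster]\label{lem:all}
In every cluster, $m>1$ and $p>1$, and either $a^2p>3/2$ or
$m<(1+\eta)ap$. In particular, $ap\ge1-\eta$. The lower links have
$\beta=\Omega(1/m)$ in (b), and $W=O(\nu^5n)$.
\end{lemma}
\begin{proof}
The utility of a lower link is at most $(aS_L+S_M)/F\le a\Sigma/F$. Since
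$F-a\Sigma\ge7$, this is $1-\Omega(b)<1-\eps$, and (a) gives $m>1$. The
upper links have mass two and $H$ has supply $a^2$, so (a) also gives $p>1$.
If $a^2p\le3/2$ and $m\ge(1+\eta)ap$, then by (b) and (d) they spend
$2-O(\nu^3)$ on $H$. This exceeds $\Rev(H)=a^2p$.

For the lower links, if $bK\ge1$ then $\beta\ge b/m=\Omega(1/m)$. Otherwise
\eqref{eq:cluster} gives $f\ge4/F$. Then $\mu\le\eps F/2\le1/2$, and
$\beta\ge1/(2m)$.

The lower links of a cluster thus waste $O(\eps Fm)=O(\nu^5m)$. Every other
population has mass $O(1)$ and wastes $O(\eps P/b)=O(\nu^5P)$. Total revenue
is $O(n/b)$ and $S_M=\Omega(1/b)$, so the prices $m$ have sum $O(n)$.
By~\eqref{eq:rev}, the prices $p$ have sum $O(n+W)$. Hence
$W=O(\nu^5(n+W))$.
\end{proof}

Call a vertex \emph{good} if each cluster belonging to it or to a neighbor
receives waste at most $\nu^2$. All but $O(\nu^3n)$ vertices are good. The
next three lemmas concern a cluster of a good vertex.

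By~\eqref{eq:rev}, all prices in this cluster and in adjacent clusters are
$O(1)$. By (b), the lower links spend $F+O(\nu^5)$ on approved goods, and
every upper link or wire buyer spends $1+O(\nu^5)$. Call a buyer
\emph{regular} if her middle and top prices satisfy $q\le(1-\eta)aP$. For a
regular buyer, (c) and (e) give
\begin{equation}\label{eq:regular}
 Py=I+O(\nu^3),\qquad I\le\frac{(1-q)_+}b,\qquad
 f=O(\nu^3b)\ \text{ if }q<1.
\end{equation}

\begin{lemma}[One-sided links]\label{lem:oneside}
We have $q<(1+\eta)am$ and $m<(1+\eta)ap$.
\end{lemma}
\begin{proof}
If $q\ge(1+\eta)am$, then by (d) the lower links hold $O(\nu^3/b)$ units of
$L$. Wires hold at most $K$, and non-approvers hold at most $\nu^2/a$. So
$L$ does not clear.

If $m\ge(1+\eta)ap$, Lemma~\ref{lem:all} gives $am>3/2$, so
$\Rev(M)>3R/2$. The links and the waste supply at most
$F+2+O(\nu^2)\le R+3/b+O(\nu^2)$, which is too little since $R\ge7/b$. In
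$Z_v$, wires supply at most $241$ more, but there $R\ge1197/b$.
\end{proof}

\begin{lemma}[Floor on the low price]\label{lem:floor2}
We have $t_{X_v}\le2+O(\nu)$, $t_{Z_v}\le6+O(\nu)$, and
$t_{Y_v}\le30+O(\nu)$.
\end{lemma}
\begin{proof}
Treat $X_v$ and $Z_v$ first, assuming $t\ge1$, and then $Y_v$, assuming
$t\ge7$. In the first two cases, the top price of an outgoing wire satisfies
$aP\ge1-\eta$ by Lemma~\ref{lem:all}. In the third, it satisfies
$aP\ge1-(6+O(\nu))\nu b$ by the bound for $Z_v$ and
Lemma~\ref{lem:oneside}. In all cases the outgoing wires are regular, and
each of their buyers holds
\[
 x\ge1-f-(1+\eps)/P\ge b-O(\nu)
\]
units of $L$. If the lower links were regular too, their total unapproved
quantity would be $O(\nu^3)$. This would give $S_L+S_M\ge F+bK-O(\nu)$,
contrary to~\eqref{eq:cluster}. Hence $am<q/(1-\eta)$, and
\[
 \Rev(L)+\Rev(M)=qS_L+amR\le(\Sigma-1)q+O(\nu^2).
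\]
The upper links spend at least $2-q-O(\nu^2)$ on $M$. If they are regular,
this follows from $m>1$ and~\eqref{eq:regular}. Otherwise it follows from
$\Rev(H)=a^2p\le am/(1-\eta)$. The wires spend at least
$K(1-\nu t)-O(\nu^3)$ on $L$. Adding the lower links gives
\[
 \Sigma q\ge F+2+K-K\nu t-O(\nu^2).
\]
Since $\Sigma q=\Sigma-\nu\sigma t$, we obtain
$(\sigma-K)t\le\theta+O(\nu)$. Substitute the parameters.
\end{proof}

\subsection{Expenditure identities and decoding}

For a wire $e$ of mass $K_e$, let $J_e\ge0$ be the expenditure of each of
its buyers on her top group.

\begin{lemma}[Balance]\label{lem:balance}
Suppose the incoming wires of the cluster have $J_e=O(\nu)$. Then $q$, $am$,
and $a^2p$ are all $1+O(\nu b)$, and
\[
 \sigma t=\theta+\frac1\nu\sum_{e\text{ out}}K_eJ_e
 -\frac1\nu\sum_{e\text{ in}}K_eJ_e+O(\nu).
\]
\end{lemma}
\begin{proof}
If the lower links were regular, then \eqref{eq:regular} and
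Lemma~\ref{lem:floor2} would bound their spending on $M$ by $O(\nu/b)$. Then
$\Rev(M)\le2+O(\nu/b)$, whereas $\Rev(M)\ge qR\ge(1-O(\nu))7/b$. If the
upper links were regular, then $\Rev(H)=O(\nu)$, whereas
$\Rev(H)>a_0^2$. So neither population is regular. With
Lemma~\ref{lem:oneside}, the numbers $q,am,a^2p$ agree up to factors
$1+O(\eta)$. The revenue of the cluster is therefore $\Sigma q+O(\nu^2)$.
It also equals
\[
 F+2+\sum_{e\text{ out}}K_e(1-J_e)+\sum_{e\text{ in}}K_eJ_e+O(\nu^2).
\]
This gives the identity. The identity implies $t\ge-O(1)$, and
Lemma~\ref{lem:floor2} gives $t\le O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Fix a vertex $v$ such that all vertices within undirected distance two are
good. This excludes $O(\nu^3n)$ vertices. We show that $v$ is satisfied.

\emph{Wires into groups $H$.}
In a cluster $Z_u$ of a good vertex, Lemma~\ref{lem:oneside} gives
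\[
 (\Sigma-1)q/(1+\eta)\le\Rev(L)+\Rev(M)\le\Sigma+241.
\]
Since $\Sigma\ge2400/b$, we get $q\le1+b/5$. In any cluster of a good
vertex, Lemmas~\ref{lem:oneside} and~\ref{lem:floor2} give
$ap\ge(1+b)(1-O(\nu b))$. So a wire into such a group $H$ is regular
whenever its middle price is at most $1+b/5$. It then has $J_e=O(\nu)$,
by~\eqref{eq:regular} and Lemma~\ref{lem:floor2}.

It follows that Lemma~\ref{lem:balance} applies to $X_v$ and to every
$X_{v'}$ with $v\to v'$. Then $q_{X_v}\le1+b/5$, so the lemma also applies
to $Y_v$. Consider a wire entering one of these clusters, and let $q,t$
belong to its source. If $q<1$, then $1-q/p=(1+a)b(1+O(\nu))$. Hence in all
cases
\[
 J_e=\frac{\nu t_+}{1+a}+O(\nu^2).
\]

\emph{The wire from $Y_v$ to $Z_v$.}
Drop the subscript $v$, and suppose this wire is not regular, so that
$q_Y>(1-\eta)am_Z$. Lemmas~\ref{lem:oneside} and~\ref{lem:floor2} give
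$t_Y\le6+O(\nu)$. Also $1-q_Y/m_Z\le b+\eta$, so (c) gives
$J_e\ge\nu(t_Y)_+-O(\nu^3)$. The balance identity at $Y$ becomes
\[
 250t_Y\ge300+240(t_Y)_+-100(t_X)_+-O(\nu).
\]
Since $t_X\le2+O(\nu)$, this forces $t_Y\ge10-O(\nu)$, a contradiction. The
wire is therefore regular, and Lemma~\ref{lem:balance} applies to $Z_v$.
Then $am_Z=1+O(\nu b)$ and $J_e=\nu(t_Y)_++O(\nu^2)$.

\emph{Decoding.}
Up to errors $O(\nu)$, the three balance identities read
\begin{align*}
 300t_X-100(t_X)_+&=200\Bigl(1-\sum_{u\to v}w_{uv}z_u\Bigr),\\
 250t_Y-240(t_Y)_+&=300-100(t_X)_+,\\
 (2400+200o_v)t_Z-200o_v(t_Z)_+&=7200-240(t_Y)_+.
\end{align*}
For $d,k>0$, the equation $(d+k)t-kt_+=r$ implies $t_+=r_+/d$. Thus, up to
errors $O(\nu)$, we obtain in turn
$(t_X)_+=(1-\sum_{u\to v}w_{uv}z_u)_+$, then $(t_Y)_+=30-10(t_X)_+$, and
finally $z_v=(t_X)_+$. For small $\nu$, inequality~\eqref{eq:gate} holds at
all but $\rho n$ vertices, and Lemma~\ref{lem:source} applies.
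\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $c_*=\min\{\xi^5/2,\nu^5\}$ in Propositions~\ref{prop:small}
and~\ref{prop:large}. Membership in PPAD is~\cite[Section~7]{vy}.
\end{proof}

\section{A matching algorithm}\label{sec:alg}

\subsection{Capped markets}

A \emph{capped market} has goods with positive rational supplies. Each buyer
$i$ has disjoint sets of goods $C_i,U_i$, a positive rational budget $B_i$,
and a positive rational cap $c_i$ on her total quantity from $C_i$. There is
no cap on $U_i$.

\begin{lemma}[Increasing-price sweep]\label{lem:sweep}
In polynomial time, one can compute prices $\pi\ge0$, purchases, and levels
$\lambda_i\in(0,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No good is oversold, and every good of positive price is sold out.
\item Buyer $i$ buys only from $C_i\cup U_i$, respects her cap and budget,
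and spends exactly $B_i$ if $\lambda_i<\infty$.
\item Goods in $U_i$ cost at least $\lambda_i$. Those she buys cost exactly
$\lambda_i$.
\item From $C_i$ she buys only cheapest goods, at price at most $\lambda_i$.
If some good of $C_i$ costs less than $\lambda_i$, she receives $c_i$ units
from $C_i$.
\item Every positive price equals some $\lambda_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We price goods in rounds. A buyer who fills her cap has $C_i$ emptied. A
buyer who exhausts her budget is removed, with the current price as her
level. Buyers never removed have level $\infty$. Let $B_i$ now denote the
remaining budget. For a set $S$ of unpriced goods, define
$g_\lambda(S)=\sum_ig_{i,\lambda}(S)$, where
\[
 g_{i,\lambda}(S)=\begin{cases}
 B_i/\lambda,&S\cap U_i\ne\varnothing,\\
 \min\{B_i/\lambda,c_i\},&S\cap U_i=\varnothing,\ S\cap C_i\ne\varnothing,\\
 0,&\text{otherwise},
 \end{cases}
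\]
and $B_i/0=\infty$. This function is submodular. By max-flow/min-cut, $S$
can be sold out at price $\lambda$ exactly when
$g_\lambda(S')\ge\supply(S')$ for all $S'\subseteq S$. If each buyer
receives $g_{i,\lambda}(S)$ units from $S$, then checking the three cases
shows that the updated function is
\begin{equation}\label{eq:contract}
 S'\longmapsto g_\lambda(S\cup S')-g_\lambda(S).
\end{equation}

In the first round, let $S$ minimize $g_0(S)-\supply(S)$, and price it at
zero. It meets no $U_i$. By minimality, Hall's condition holds for giving
$c_i$ units from $S$ to every buyer whose set $C_i$ meets $S$. By minimality
and~\eqref{eq:contract}, the remaining goods satisfy the invariant
\[
 g_\lambda(S')\ge\supply(S')\quad\text{for every set $S'$ of unpriced goods}
\]
at $\lambda=0$, and hence also for small positive $\lambda$.

In each later round, raise $\lambda$ to the largest value satisfying the
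invariant. Let $S$ be the union of all tight sets, which is tight by
submodularity, and sell it out at price $\lambda$. Tightness forces each
buyer to receive $g_{i,\lambda}(S)$, so~\eqref{eq:contract} preserves the
invariant. A buyer whose set $U_i$ meets $S$ exhausts her budget. A buyer
who meets $S$ only in $C_i$ exhausts her budget or fills her cap. Prices
never decrease, so (i)--(iv) follow. Some tight set violates the invariant
immediately above $\lambda$. It is nonempty and has a term
$g_{i,\lambda}=B_i/\lambda$. That buyer is removed in this round, which
proves (v).

Each round after the first prices at least one good, using one linear
program and maximum-flow computations. Its price is a sum of current
budgets, divided by a sum of supplies minus a sum of caps. The common
denominator of the budgets is thus multiplied, in each round, by an integer
whose length is polynomial in the original input. All numbers keep
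polynomial length.
\end{proof}

In particular, if $U_i=\varnothing$, $c_i=1$, and the lowest price in $C_i$
is $P$, then buyer $i$ receives $\min\{1,B_i/P\}$ units.

\subsection{The algorithm}

Assume $a\le1/20$. Choose a rational $s$ with $\sqrt a\le s\le1.1\sqrt a$,
and put $\kappa=a/(s+a)$. Then $\kappa\le a/s\le s\le1/4$. Let $T_i,M_i$ be
the top and middle goods of buyer $i$.

\paragraph{Step 1: separate the expensive goods.}
By a minimum cut, find a set $H$ of goods maximizing
$|\{i:T_i\subseteq H\}|-|H|/s$. Let $L$ be its complement. Call $i$
\emph{upper} if $T_i\subseteq H$, and \emph{lower} otherwise. Maximality
gives two facts.
\begin{enumerate}[label=(H\arabic*)]
\item Every $S\subseteq H$ meets the top sets of at least $|S|/s$ upper
buyers.
\item For every $S\subseteq L$, at most $|S|/s$ lower buyers have
$T_i\cap L\subseteq S$.
\end{enumerate}

\paragraph{Step 2: the first sweep.}
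Apply Lemma~\ref{lem:sweep} to the following capped market, with all budgets
equal to one. Goods in $L$ have supply one. Goods in $H$ are measured in
units of size $a$, so each has supply $1/a$. Each upper buyer also has a
private auxiliary good of supply $s$. A lower buyer has $C_i=T_i\cap L$,
$c_i=1$, and $U_i=\varnothing$. An upper buyer has $C_i=M_i\cap L$ and
$c_i=1-2s$, and $U_i$ consists of $T_i$ and her private good. Let
$\pi,\lambda_i$ be the resulting prices and levels.

\begin{lemma}[Range of the first prices]\label{lem:range}
An upper buyer spends $s\lambda_i$ on her private good, and
$\kappa\le\lambda_i\le1/s$. If $\lambda_i<1$, she buys top goods. Every good
in $H$ has $\pi_j\ge\kappa$. Every good in $L$ has $\pi_j=0$ or
$\kappa\le\pi_j\le1/s$.
\end{lemma}
\begin{proof}
By (iii), a private good has positive price. Its owner therefore buys all of
it, at price $\lambda_i$, and $s\lambda_i\le1$. She spends at most
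$\lambda_i$ outside $T_i$. So if $\lambda_i<1$, she spends at least
$1-\lambda_i$ on $T_i$, and $\lambda_i=\min_{j\in T_i}\pi_j$.

Let $S$ be the set of cheapest goods in $H$, with price $\pi^*$. If
$\pi^*<1$, every upper buyer whose top set meets $S$ has level $\pi^*$ and
spends at least $1-\pi^*$ on $S$. By (H1),
$\pi^*|S|/a\ge(1-\pi^*)|S|/s$, so $\pi^*\ge\kappa$. Hence all upper levels
are at least $\kappa$. Lower levels are at least one, and (v) excludes
prices in $(0,\kappa)$.

Finally, let $S$ be the set of goods in $L$ costing more than $1/s$. Only
lower buyers with $T_i\cap L\subseteq S$ buy them. By (H2), their revenue is
at most $|S|/s$, so $S$ is empty.
\end{proof}

Discard the private goods and return to the original units. Define reference
prices by $r_j=\pi_j$ on $L$ and $r_j=\max\{\pi_j/a,1/s\}$ on $H$. By
Lemma~\ref{lem:range}, $r_j\le(1+s)\pi_j/a$ on $H$. Put
$R_i=\min_{j\in T_i}r_j$. Let $\bar y_i$ be the quantity of top goods bought
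by $i$, and from now on let $B_i$ be her expenditure on them in Step~2. She
bought only top goods with $r_j=R_i$, and
\begin{equation}\label{eq:Bi}
 B_i\le R_i\bar y_i\le(1+s)B_i\qquad\text{whenever }\bar y_i>0.
\end{equation}
A lower buyer has $R_i\le1/s$ and $\bar y_i=\min\{1,1/R_i\}$. Call her
\emph{satiated} if $R_i\le1$. An upper buyer has $R_i\ge1/s$.

\paragraph{Step 3: price the free goods.}
Let $D=\{j\in L:\pi_j=0\}$. Call $i$ \emph{committed} if $C_i$ meets $D$.
Such a buyer received $c_i$ units from $D$. Give her the set $C_i\cap D$,
capacity $c_i$, and bid $v_i=\kappa$. Give each unsatiated lower buyer the
set $M_i\cap D$, and capacity and bid
\[
 d_i=\Bigl(1-\frac1{(1-2s)R_i}\Bigr)_+,\qquad v_i=(1-2s)aR_i<\kappa.
\]
Reallocate $D$ by solving the transportation problem that maximizes the sum
of bids times quantities. Let $p_j$, for $j\in D$, be optimal dual prices.

Every committed buyer receives her full capacity. Otherwise, comparison with
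Step~2 gives an alternating path from her to an unsold good or an
uncommitted buyer, and shifting along it improves the objective. By
complementary slackness, goods of positive price are sold out. Each
participant buys only cheapest goods in her set, at price at most $v_i$, and
fills her capacity if their price is below $v_i$. In particular,
$p_j\le\kappa$ on $D$. Let $m_i\le\kappa$ be the expenditure of $i$ in this
step, with $m_i=0$ for nonparticipants.

\paragraph{Step 4: the second sweep.}
Take back the top goods held by all buyers who are not satiated. They all
have $r_j>1$. Resell exactly these quantities using Lemma~\ref{lem:sweep}.
The participants are their former holders. Each has her top goods on sale as
her capped set, cap one, no uncapped set, and budget $B_i'=(1-m_i)B_i$. Let
$p_j$ be the resulting prices. Every good not priced in Step~3 or Step~4
receives price $p_j=r_j$. All other purchases outside $D$ from Step~2 are
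kept.

\paragraph{Step 5: complete the bundles.}
Fill all bundles with the unsold goods, and normalize the prices as in
Section~\ref{sec:prelim}. Below, $p$ denotes the prices before
normalization.

\subsection{Correctness}

Participants in Step~4 have $\bar y_i<1$. By~\eqref{eq:Bi} and $m_i\le s$,
they satisfy
\begin{equation}\label{eq:budgets}
 (1-2s)R_i\bar y_i\le B_i'\le R_i\bar y_i.
\end{equation}

\begin{lemma}[Stability of prices]\label{lem:stable}
For $j\notin D$, we have $(1-2s)r_j\le p_j\le r_j$ and $p_j\ge\kappa$. A
participant in Step~4 receives $\min\{1,B_i'/P_i\}$ units, where
$P_i=\min_{j\in T_i}p_j\in[(1-2s)R_i,R_i]$.
\end{lemma}
\begin{proof}
This is the usual comparison argument for substitutes. Consider only the
goods on sale in Step~4, and let $P_i$ be the lowest price among the top
goods of $i$ on sale.

Suppose the largest ratio $p_j/r_j$ is $\gamma>1$, attained on a set $S$. A
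buyer who now buys from $S$ has $P_i\ge\gamma R_i$, so all her Step~2 top
purchases lay in $S$. By~\eqref{eq:budgets}, she now buys less than
$\bar y_i$. Then $S$ is not sold out, a contradiction.

Suppose the smallest ratio is $\gamma<1-2s$, attained on $S$. A buyer who
held goods of $S$ after Step~2 has $P_i\le\gamma R_i$, so she now buys only
from $S$. By~\eqref{eq:budgets} and $\bar y_i<1$, she buys more than
$\bar y_i$. Then $S$ is oversold, a contradiction.

So $(1-2s)R_i\le P_i\le R_i$, and top goods not on sale cost
$r_j\ge R_i\ge P_i$. Finally, goods on sale cost at least $1-2s\ge\kappa$,
and Lemma~\ref{lem:range} covers the other goods outside $D$.
\end{proof}

\begin{lemma}[Feasibility]\label{lem:feasible}
The algorithm returns an allocation in which nobody spends more than one.
\end{lemma}
\begin{proof}
Consider the bundles before Step~5. A satiated buyer has one unit, costing
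at most one. Any other lower buyer has at most $d_i$ middle units and, by
Lemma~\ref{lem:stable}, at most $1-d_i$ top units. An upper buyer has at
most $1-2s$ middle units and at most $s/(1-2s)\le2s$ top units. An
unsatiated participant in Step~3 spends at most $m_i+(1-m_i)B_i\le1$. Any
other upper buyer pays no more than in Step~2. Every good of positive price
is sold out, and total unsold supply equals total unfilled quantity. So
Step~5 is possible and costs nothing.
\end{proof}

\begin{lemma}[Utility loss]\label{lem:loss}
Every buyer has utility at least $V_i(p)-10as$.
\end{lemma}
\begin{proof}
Let $P,q$ be her lowest top and middle prices, with value $\infty$ for an
empty set. Let $y,x$ be her top and middle quantities before Step~5. By weak
duality,
\begin{equation}\label{eq:dual}
 V_i(p)\le\beta+(a-\beta q)_+\qquad\text{for every }\beta\ge1/P,\ \beta>0.
\end{equation}

\emph{Lower buyers.}
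We may assume $y<1$. Then $P>1$, since otherwise $d_i=0$ and $y=1$. If she
pays $q'$ per middle unit, her utility is $1/P+(a-q'/P)x$, and
$q'\le v_i\le aP$. So it is at least $1/P$. If $q\ge v_i$, then
\eqref{eq:dual} gives $V_i(p)\le1/P+2as$.

If $q<v_i$, her cheapest middle goods lie in $D$. She buys
$d_i\ge1-1/P-4s$ units of them at price $q$. The dual pair
$\beta=(1-a)/(P-q)$, $\mu=(aP-q)/(P-q)$ gives
\[
 V_i(p)\le\frac1P+\mu\Bigl(1-\frac1P\Bigr)
 \le\frac1P+\Bigl(a-\frac qP\Bigr)\Bigl(1-\frac1P\Bigr)+2a^2.
\]
Her loss is at most $4as+2a^2$.

\emph{Upper buyers.}
Write $\lambda=\lambda_i$ and
$\hat q=\min\{\lambda,\min_{j\in M_i\cap L}\pi_j\}$. In Step~2 she bought
$x$ middle units at price $\hat q$, and $x=1-2s$ unless $\hat q=\lambda$.
Thus $B_i=1-s\lambda-\hat qx$ and $\bar y_i=aB_i/\lambda$. Her middle goods
have $r_j\ge\hat q$, since $r_j\ge1/s\ge\lambda$ on $H$. Her top goods have
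$r_j\ge\lambda/a$. By Lemma~\ref{lem:stable},
\[
 q\ge(1-2s)\hat q,\qquad P\ge(1-2s)\lambda/a.
\]

Suppose $\lambda\ge1$. Taking $\beta=a/((1-2s)\lambda)$
in~\eqref{eq:dual} gives
$V_i(p)\le a/\lambda+a(1-\hat q/\lambda)+4as$. On the other hand,
\[
 ax+\bar y_i=a/\lambda-as+a(1-\hat q/\lambda)x
 \ge a/\lambda+a(1-\hat q/\lambda)-3as.
\]
By~\eqref{eq:budgets}, $y\ge(1-2s)\bar y_i\ge\bar y_i-2as$. Her loss is at
most $9as$.

Suppose $\lambda<1$. She takes part in Step~4, and $P\le(1+s)\lambda/a$. Let
$q'$ be the price she pays in Step~3 if she is committed, and let
$q'=\hat q$ otherwise. In both cases $q'\le\lambda$, $q\ge(1-2s)q'$, and
$B_i'\ge1-s\lambda-q'x$. Moreover, $x=1-2s$ or $q'=\lambda$. Put
$g=a-q'/P$. Since $\lambda/P\le a/(1-2s)\le2a$, her utility is at least
$1/P+gx-2as$, while~\eqref{eq:dual} gives $V_i(p)\le1/P+g_++4as$. It remains
to bound $g_+-gx$ by $4as$. If $g<0$, then $-g\le a/(1-2s)-a\le4as$. If
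$g\ge0$ and $x=1-2s$, the difference is at most $2as$. If $g\ge0$ and
$q'=\lambda$, then $g\le a-a/(1+s)\le as$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $a\le1/20$, Lemmas~\ref{lem:feasible} and~\ref{lem:loss} give error at
most $11a^{3/2}\le12a^{3/2}(1-a)$. Every step takes polynomial time. For
$a>1/20$, round the middle value to the nearer of zero and one, and use the
exact bi-valued algorithm of~\cite{vy}. All utilities move in the same
direction, so the loss is at most
$\min\{a,1-a\}\le2a(1-a)\le9a^{3/2}(1-a)$.
\end{proof}

\section{Arbitrary sets of utility values}\label{sec:sets}

With two well-separated middle values, links can use the smaller and wires
the larger. Neither descent nor repeated amplification is then needed.

\begin{proposition}\label{prop:four}
There is an absolute constant $c>0$ such that, for rationals
$0<a'\le a/2\le1/4$, computing a normalized additive $\eps$-equilibrium over
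$\{0,a',a,1\}$ is PPAD-hard whenever $\eps\le ca'$.
\end{proposition}
\begin{proof}
Let $\xi$ be a new, sufficiently small rational constant. If $a'>\xi^3$,
apply Theorem~\ref{thm:main}(ii) to $\{0,a',1\}$. So assume $a'\le\xi^3$ and
$\eps\le\xi^5a'$.

Each network vertex $v$ has a group $H_v$ of supply $a'/\xi$ and a group
$L_v$ of supply $o_v/\xi+1/2$. Their prices are $P_v$ and $q_v$. A link of
mass one values $L_v$ at $a'$ and $H_v$ at one. Anchors of mass $3/(4\xi)$
value only $H_v$, at one. For each edge $u\to v$, a wire of mass
$w_{uv}/\xi$ values $L_u$ at $a$ and $H_v$ at one. Add goods that nobody
approves to balance the market. We apply Lemma~\ref{lem:demand} to links
with $a'$ in place of $a$.

An anchor holds between $\min\{1,1/P_v\}-\eps$ and $4a'/3$ units of $H_v$.
Hence $a'P_v\ge0.7$ and $aP_v\ge1.4$, and she spends at least $1-\eps P_v$
on $H_v$. Every buyer with top group $H_v$ wastes at most $4\eps P_v$, so
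together they waste $O(\xi^5\Rev(H_v))$. Total revenue is $O(n/\xi)$, giving
$W=O(\xi^4n)$. Call $v$ clean if its groups receive waste at most $\xi^2$.
All but $O(\xi^2n)$ vertices are clean. At a clean vertex, the budgets of
the approvers give $a'P_v=O(1)$ and $q_v\le1+O(\xi)$.

Let $v$ and its incoming neighbors be clean. Every wire into or out of $v$
has $q\le3aP/4$. By (c) and (e), the revenue of $H_v$ gives
\[
 a'P_v=\frac34+\sum_{u\to v}w_{uv}(1-q_u)_++O(\xi).
\]
If $q_v\ge(1+\xi)a'P_v$, then by (d) the link holds $O(\xi^4)$ units of
$L_v$. Wires hold at most $o_v/\xi$ and non-approvers hold $O(\xi^2)$, so
$L_v$ does not clear. If $q_v<1$ and $q_v\le(1-\xi)a'P_v$, then by (e) the
approvers of $L_v$ have total unapproved quantity $O(\xi^4)$. Their top
groups have total supply $O(\xi^2)$, so $L_v$ is oversold. Therefore
$(1-q_v)_+=(1-a'P_v)_++O(\xi)$. The values $z_v=4(1-q_v)_+$
satisfy~\eqref{eq:gate} at all but $O(\xi^2n)$ vertices, and
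Lemma~\ref{lem:source} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Write $\Phi=\Phi(\U)$, and let $\alpha$ be the largest value in $\U$ that is
at most $1/2$. Round values above $1/2$ to one, and round the others to the
nearer of $0$ and $\alpha$. By the definition of $\Phi$, each utility
changes by at most $3\Phi$. Solve the rounded market by
Theorem~\ref{thm:main}(i), or by~\cite{vy} if $\alpha=0$. The error in the
original market is at most $12\Phi+6\Phi$.

For hardness, Theorem~\ref{thm:main}(ii) covers each term $a^{3/2}(1-a)$ of
$\Phi$. Consider a term $\min\{a',a-a'\}$ with $0<a'<a\le1/2$. If
$a'\le a/2$, use Proposition~\ref{prop:four}. Otherwise take a market over
$\{0,a'/a,1\}$ and multiply all utilities by $a$. An $\eps$-equilibrium of
the new market is an $(\eps/a)$-equilibrium of the old one. So
Theorem~\ref{thm:main}(ii) gives hardness for $\eps\le c_*(a-a')/3$.
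Membership in PPAD again follows from~\cite[Section~7]{vy}.
\end{proof}

\section{Discussion}

The optimal error for a prescribed set of utility values is governed, up to
an absolute constant factor, by at most two of its intermediate values. Two
finer questions remain.

\paragraph{The exact threshold.}
Our bounds fix the dependence on $a$, but they do not narrow the numerical
gap at $a=1/2$, the first target proposed in~\cite{pstv}. Sharp constants
would seem to require a PCP theorem for PPAD with an optimal failure
fraction. We also do not know whether the threshold divided by $a^{3/2}$ has
a limit as $a\to0$.

\paragraph{Individual middle values.}
Our algorithm uses one middle value for all buyers. If each buyer has three
values but the middle value may be either $a$ or $2a$, the markets of
Proposition~\ref{prop:four} already give hardness at error $\Omega(a)$. It
would be interesting to find restrictions on the pattern of preferences
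under which error $o(a)$ remains tractable.

\end{document}
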